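\documentclass[11pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cd}{\mathbf{cd}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\Qab}{\Q\langle\ba,\bb\rangle}
\newcommand{\Rt}{\widetilde{R}}
\newcommand{\Ft}{\widetilde{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eqdef}{\overset{\rm def}{=}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Billera-Brenti formula]{A short proof of the Billera-Brenti
formula for Kazhdan-Lusztig polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

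\begin{abstract}
Billera and Brenti showed that every Bruhat interval in a Coxeter group has a
complete $\cd$-index, and expressed the Kazhdan-Lusztig polynomial of the
interval in terms of this index, Catalan numbers and ballot polynomials.  We
derive both results directly from the equation that defines the
Kazhdan-Lusztig polynomials.  The index exists because the Cayley transform of
the matrix of $\Rt$-polynomials is an odd function.  The formula follows by
letting the index act on Laurent polynomials.  The proof uses no reflection
orderings, lattice paths, coproducts or generalized Dehn-Sommerville relations.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Kazhdan-Lusztig polynomials of a Coxeter group \cite{KL} are obtained from
its $R$-polynomials by a recursion that discards half of a polynomial at every
step, and these truncations make closed formulas hard to find.  Billera and
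Brenti \cite{BB} found one that is valid in all Coxeter groups.  They attached
to each Bruhat interval a polynomial in two noncommuting variables, its
\emph{complete $\cd$-index}, and wrote the Kazhdan-Lusztig polynomial as an
explicit linear function of it.  We give here a short proof of their theorem,
including the existence of the index.

The argument in \cite{BB} rests on several earlier theorems.  To construct the
index, it converts sums over chains into numbers of paths in the Bruhat graph
\cite{Dy,BrLMS}, and then uses the generalized Dehn-Sommerville relations for
these numbers \cite[Theorem 8.4]{BrJAMS} and the description of the peak
algebra by such relations \cite{BHV}.  To reach the formula, it starts from
Brenti's expansion of the Kazhdan-Lusztig polynomials over Bruhat paths and
lattice paths \cite{BrJAMS}, cancels lattice paths by a sign-reversing
involution, and counts those that remain.  Ehrenborg and Readdy \cite{ER} later
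gave an elementary proof of the existence statement, based on reflection
orderings and a coproduct.  Brenti and Caselli \cite{BC} obtained a different
closed formula, taking the existence statement and the lattice path expansion
as their starting point.  We know of no earlier proof of the formula of
\cite{BB} that avoids this expansion.

Our proof needs none of these results.  Existence is reduced to the fact that
the function $(A-1)/(A+1)$ changes sign when $A$ is inverted.  For the formula,
we let the free algebra on $\ba$ and $\bb$ act on Laurent polynomials so that
the recursion for the index becomes the Kazhdan-Lusztig recursion.  Then
$\bc=\ba+\bb$ acts on antisymmetric Laurent polynomials as a difference of two
shifts, and $\bd=\ba\bb+\bb\ba$ acts on them as a projection of rank one.  What
is left is Pascal's rule.

Both steps have antecedents in the theory of Eulerian posets.  The recursion
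\eqref{rec} below, and the idea of showing that only even powers of $\ba-\bb$
are needed, come from Stanley's proof \cite{StaCD} of the existence of the
ordinary $\cd$-index \cite{BK}; they are also used in \cite{ER}.  Bayer and
Ehrenborg \cite{BE} computed the toric $g$-polynomial from the $\cd$-index by
recursions that treat one letter at a time.  Lee \cite{Lee} and Hetyei
\cite{Het} restated their result as a substitution of operators for $\bc$ and
$\bd$, and the rules in Proposition \ref{rules} are a variant of these.  The
closest to ours is Hetyei's version, which already uses the variable
$t-t^{-1}$ and truncations that do not depend on the rank, but is proved by
reflecting lattice paths.  What we add is the Cayley transform, and the
observation that with the action \eqref{action} both the rules and their
connection with the Kazhdan-Lusztig polynomials can be checked directly.

The rest of this section contains the definitions.  We construct the complete
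$\cd$-index in Section \ref{sect2}, compute its action on Laurent polynomials
in Section \ref{sect3}, and read off the Billera-Brenti formula
(Theorem \ref{main}) in Section \ref{sect4}.  The remarks compare our
statements with those of \cite{BB} and are not used in the proofs.

\subsection{$R$-polynomials and Kazhdan-Lusztig polynomials}\label{KLsub}
Let $(W,S)$ be an arbitrary Coxeter system, with length function $l$ and Bruhat
order $\le$.  For $u\le v$ the interval $[u,v]$ is finite, and we put
$l(u,v)\eqdef l(v)-l(u)$.  Throughout,
\[ t\eqdef q^{1/2},\qquad z\eqdef t-t^{-1},\qquad
   \overline{f}(t)\eqdef f(t^{-1}). \]
We take two basic facts from \cite[Chapter 5]{BjBr}.

First, the $R$-polynomials can be written as
$R_{u,v}(q)=t^{l(u,v)}\Rt_{u,v}(z)$ with $\Rt_{u,v}(x)\in\Z[x]$
\cite[Proposition 5.3.1]{BjBr}.  Here $\Rt_{u,u}=1$, while for $u<v$ the power
$x^j$ can occur in $\Rt_{u,v}$ only if
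\begin{equation}\label{degrees}
1\le j\le l(u,v)\quad\text{and}\quad j\equiv l(u,v)\pmod 2 .
\end{equation}
(Indeed, $R_{u,v}$ has degree $l(u,v)$ and vanishes at $q=1$; for the parity,
replace $t$ by $-t$.)  For $u<v$ we may therefore define the polynomial
\[ r_{u,v}(x)\eqdef \Rt_{u,v}(x)/x . \]

Second, the \emph{Kazhdan-Lusztig polynomials} $P_{u,v}(q)$, $u\le v$, are
defined by the conditions $P_{u,u}=1$, $\deg P_{u,v}<l(u,v)/2$ for $u<v$, and
\[ q^{l(u,v)}P_{u,v}(1/q)=\sum_{u\le y\le v}R_{u,y}(q)\,P_{y,v}(q) \]
\cite[Theorem 5.1.4]{BjBr}.  Set $p_{u,v}\eqdef t^{-l(u,v)}P_{u,v}(t^2)$.  The
conditions say that $p_{u,u}=1$, that $p_{u,v}$ contains only negative powers
of $t$ if $u<v$, and that
\begin{equation}\label{KL}
\overline{p}_{u,v}=\sum_{u\le y\le v}\Rt_{u,y}(z)\,p_{y,v}.
\end{equation}

\subsection{Noncommutative polynomials and quasisymmetric functions}
\label{Qsub}
Let $\Qab$ be the free associative algebra on two variables of degree $1$, and
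put
\[ \bc\eqdef\ba+\bb,\qquad \bd\eqdef\ba\bb+\bb\ba,\qquad \be\eqdef\ba-\bb, \]
so that $\be^2=\bc^2-2\bd$.  We write $|w|$ for the degree of a $\cd$-word $w$.
The lexicographically first monomial in the expansion of $w$ is obtained by
replacing each $\bc$ by $\ba$ and each $\bd$ by $\ba\bb$.  It has coefficient
$1$ and it determines $w$.  By triangularity, the $\cd$-words are linearly
independent, and a rational combination of them that lies in
$\Z\langle\ba,\bb\rangle$ has integer coefficients.

Quasisymmetric functions are needed only to translate the definitions of
\cite{BB}.  Those without constant term have a basis consisting of the series
\[ M_\alpha\eqdef\sum_{i_1<\dots<i_k}
   x_{i_1}^{\alpha_1}\cdots x_{i_k}^{\alpha_k}, \]
where $\alpha=\alpha_1\cdots\alpha_k$ is a nonempty sequence of positive
integers.  Since $\be$ and $\bb$ freely generate $\Qab$, the rule
\begin{equation}\label{iota}
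\iota(M_\alpha)\eqdef
\be^{\alpha_1-1}\,\bb\,\be^{\alpha_2-1}\,\bb\cdots\bb\,\be^{\alpha_k-1}
\end{equation}
defines a linear isomorphism from their span to $\Qab$.  For
$T\subseteq\{1,\dots,m\}$, the fundamental function $L_T^{(m+1)}$ is the sum of
the $M_\alpha$ of degree $m+1$ such that every element of $T$ is a partial sum
of $\alpha$.  As $\ba=\be+\bb$, its image under $\iota$ is the monomial of
degree $m$ with $\bb$ in the positions of $T$ and $\ba$ elsewhere.  The
\emph{peak function} $\Theta_w$ of a $\cd$-word $w$, normalized as in
\cite{BB}, is the sum of the $L_T^{(|w|+1)}$ for which $T$ contains exactly one
of the two positions occupied by each $\bd$ of $w$.  Thus
\[ \iota(\Theta_w)=w . \]

\section{The Cayley transform and the complete $\cd$-index}\label{sect2}

In this section we show that the complete $\cd$-index exists.  For $u<v$, the
\emph{$R$-quasisymmetric function} of \cite{BB} is
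\[ \Ft(u,v)\eqdef\sum_{k\ge1}\ \sum_{u=u_0<\dots<u_k=v}\ \sum_{i_1<\dots<i_k}
   \Rt_{u_0,u_1}(x_{i_1})\cdots\Rt_{u_{k-1},u_k}(x_{i_k}). \]
(It is first defined there as a sum over multichains.  Since $\Rt_{y,y}=1$,
deleting repeated elements gives this form.)  Let
$\phi_{u,v}\eqdef\iota(\Ft(u,v))$.  By \eqref{iota},
\begin{equation}\label{chains}
\phi_{u,v}=\sum_{k\ge1}\ \sum_{u=u_0<\dots<u_k=v}
r_{u_0,u_1}(\be)\,\bb\,r_{u_1,u_2}(\be)\,\bb\cdots\bb\,r_{u_{k-1},u_k}(\be),
\end{equation}
and grouping the chains according to $u_1$ gives
\begin{equation}\label{rec}
\phi_{u,v}=r_{u,v}(\be)+\sum_{u<y<v}r_{u,y}(\be)\,\bb\,\phi_{y,v}.
\end{equation}

\begin{theorem}\label{exist}
Let $u,v\in W$, $u<v$.  There are unique integers $[w]_{u,v}$, indexed by the
$\cd$-words, such that
\[ \phi_{u,v}=\sum_w[w]_{u,v}\,w,\qquad\text{or equivalently}\qquad
   \Ft(u,v)=\sum_w[w]_{u,v}\,\Theta_w . \]
They vanish unless $l(u,v)-1-|w|$ is even and nonnegative.
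\end{theorem}

\begin{proof}
Consider the matrices
\[ A(x)\eqdef(\Rt_{y,y'}(x)),\qquad p\eqdef(p_{y,y'}),\qquad
   \Phi\eqdef(\phi_{y,y'}), \]
indexed by $y,y'\in[u,v]$, where $\phi_{y,y}\eqdef0$ and all entries with
$y\not\le y'$ are $0$.  They are upper triangular with respect to a linear
extension of $[u,v]$, and the first two have ones on the diagonal.  Equation
\eqref{KL} reads $\overline{p}=A(z)p$.  Since $\overline{z}=-z$, it gives
$p=A(-z)\overline{p}=A(-z)A(z)p$, so $A(-x)=A(x)^{-1}$.

The matrix $A(x)+I$ is invertible over $\Q[x]$, and we can form the Cayley
transform
\[ H(x)\eqdef(A(x)-I)(A(x)+I)^{-1}. \]
It is strictly upper triangular, and it is odd:
\[ H(-x)=(A(x)^{-1}-I)(A(x)^{-1}+I)^{-1}=(I-A(x))(I+A(x))^{-1}=-H(x). \]
Hence $H(\be)=\be N$, where $N$ is a strictly upper triangular matrix whose
entries are polynomials in $\be^2=\bc^2-2\bd$.

Now put $X\eqdef I+\bb\Phi$.  Multiplying \eqref{rec} on the left by $\be$, for
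all subintervals of $[u,v]$, gives the first of the equations
\[ (A(\be)-I)X=\be\Phi,\qquad (A(\be)+I)X=2I+\bc\Phi, \]
and adding $2X$ to it gives the second.  Therefore
$\be\Phi=H(\be)(2I+\bc\Phi)$.  We may cancel $\be$, because $\Qab$ has no zero
divisors, to get $\Phi=2N+N\bc\Phi$.  By iteration,
\[ \Phi=2\,(N+N\bc N+N\bc N\bc N+\cdots), \]
a finite sum since $N$ is strictly upper triangular.  So $\phi_{u,v}$ is a
rational combination of $\cd$-words.

By \eqref{chains} and \eqref{degrees}, $\phi_{u,v}$ lies in
$\Z\langle\ba,\bb\rangle$ and has terms only in the degrees
$l(u,v)-1,\ l(u,v)-3,\dots$.  The remaining assertions now follow from the
triangularity noted in \S\ref{Qsub}.
\end{proof}

The polynomial $\sum_w[w]_{u,v}\,w$ is the \emph{complete $\cd$-index} of
$[u,v]$, as defined in \cite[\S2.1]{BB}.

\begin{remark}
The description of the index by Bruhat paths is also visible in
\eqref{chains}.  Fix a reflection ordering.  Dyer's theorem (\cite{Dy}, see
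\cite[Theorem 5.3.4]{BjBr}) states that the coefficient of $x^j$ in
$\Rt_{u,v}$ is the number of paths of length $j$ from $u$ to $v$ in the Bruhat
graph that have no descents.  Give an arbitrary path the word that has $\bb$
for each descent and $\ba$ for each other interior vertex.  Expanding every
$\ba$ as $\be+\bb$ amounts to cutting the path in all possible ways into pieces
without descents, with $\bb$ for each cut and $\be^{j-1}$ for each piece of
length $j$.  So the words of all paths from $u$ to $v$ add up to
\eqref{chains}.  This is \cite[Proposition 2.9]{BB}, and applying $\iota^{-1}$
gives the first part of \cite[Theorem 2.2]{BB}.
\end{remark}

\section{Laurent polynomials and the complete $\cd$-index}\label{sect3}

We now turn \eqref{rec} into the Kazhdan-Lusztig recursion.  For
$f\in\Q[t,t^{-1}]$ write $f=f_{<0}+f_{\ge0}$, where $f_{<0}$ consists of the
terms with negative exponent.  Since $\Qab$ is free, the linear operators
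\begin{equation}\label{action}
\ba\cdot f\eqdef z\,f_{\ge0},\qquad \bb\cdot f\eqdef -z\,f_{<0}
\end{equation}
make $\Q[t,t^{-1}]$ a left $\Qab$-module, in which $\be$ acts as multiplication
by $z$.  Let
\[ g_k\eqdef t^{-k}-t^{k}\qquad(k\ge0), \]
so that $g_0=0$ and $g_1=-z$.

\begin{proposition}\label{eval}
Let $u,v\in W$, $u<v$.  Then
$p_{u,v}-\overline{p}_{u,v}=\phi_{u,v}\cdot g_1$.
\end{proposition}

\begin{proof}
We use induction on $l(u,v)$.  If $u<y<v$ then
$(p_{y,v}-\overline{p}_{y,v})_{<0}=p_{y,v}$, so the induction hypothesis gives
$\bb\,\phi_{y,v}\cdot g_1=-z\,p_{y,v}$.  Hence, by \eqref{rec} and \eqref{KL},
\begin{align*}
\phi_{u,v}\cdot g_1
 &=-z\,r_{u,v}(z)-\sum_{u<y<v}z\,r_{u,y}(z)\,p_{y,v}\\
 &=-\sum_{u<y\le v}\Rt_{u,y}(z)\,p_{y,v}=p_{u,v}-\overline{p}_{u,v}.\qedhere
\end{align*}
\end{proof}

It remains to see how the $\cd$-words act on $g_1$.

\begin{proposition}\label{rules}
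For $k\ge1$ we have
\[ \bc\cdot g_k=g_{k+1}-g_{k-1},\qquad \bd\cdot g_k=\delta_{k,1}\,g_1 . \]
\end{proposition}

\begin{proof}
By \eqref{action},
\[ \ba\cdot g_k=t^{k-1}-t^{k+1},\qquad \bb\cdot g_k=t^{-k-1}-t^{1-k}. \]
The sum of these is $g_{k+1}-g_{k-1}$.  The first has no negative powers, so
$\bb\ba\cdot g_k=0$.  The second has nonnegative part $-\delta_{k,1}$, so
$\ba\bb\cdot g_k=-\delta_{k,1}z=\delta_{k,1}g_1$.
\end{proof}

For integers $m\ge0$ and $i$, let
\[ \beta_{m,i}\eqdef\binom{m}{i}-\binom{m}{i-1}
   =\frac{m+1-2i}{m+1}\binom{m+1}{i}. \]
The \emph{ballot polynomials} and the \emph{Catalan numbers} are
\[ B_m(q)\eqdef\sum_{i=0}^{\lfloor m/2\rfloor}\beta_{m,i}\,q^i,\qquad
   C_j\eqdef\beta_{2j,j}=\frac{1}{2j+1}\binom{2j+1}{j}. \]

\begin{theorem}\label{words}
Let $w=\bc^{m}\bd\bc^{n_1}\cdots\bd\bc^{n_k}$, where $k\ge0$.  If some $n_s$ is
odd, then $w\cdot g_1=0$.  If $n_s=2j_s$ for $s=1,\dots,k$, then
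\[ w\cdot g_1=\Bigl(t^{-m-1}B_m(-q)-t^{m+1}B_m(-1/q)\Bigr)
   \prod_{s=1}^k(-1)^{j_s}C_{j_s}. \]
\end{theorem}

\begin{proof}
For $k=0$ the assertion is that
\begin{equation}\label{powers}
\bc^m\cdot g_1=\sum_{0\le2i\le m}(-1)^i\beta_{m,i}\,g_{m+1-2i}.
\end{equation}
This is clear for $m=0$.  Apply $\bc$ to the right-hand side, using
Proposition \ref{rules} and $g_0=0$.  The result is
\[ \sum_{0\le2i\le m+1}(-1)^i(\beta_{m,i}+\beta_{m,i-1})\,g_{m+2-2i}, \]
where the extreme terms are correct because $\beta_{m,i}=0$ if $i=-1$ or
$2i=m+1$.  Pascal's rule gives $\beta_{m,i}+\beta_{m,i-1}=\beta_{m+1,i}$, and
\eqref{powers} follows by induction.

Applying $\bd$ to \eqref{powers} keeps only the term in $g_1$, so
\[ \bd\bc^{2j}\cdot g_1=(-1)^jC_j\,g_1,\qquad \bd\bc^{2j+1}\cdot g_1=0 . \]
Thus each factor $\bd\bc^{n_s}$ of $w$ multiplies $g_1$ by a scalar, and the
general case follows from the case $k=0$.
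\end{proof}

\begin{remark}
The Laurent polynomial $w\cdot g_1$ is the one called $\Xi_w=\K(\Theta_w)$ in
\cite[\S3]{BB}.  There the linear map $\K$ is defined by
$\K(M_\alpha)=(-1)^kt^{-|\alpha|}\Psi_\alpha(q)$ for
$\alpha=\alpha_1\cdots\alpha_k$ with sum $|\alpha|$.  If $k=1$, then
$\Psi_\alpha=(q-1)^{\alpha_1}$.  If $k>1$, then $\Psi_\alpha$ is
$(q-1)^{\alpha_1}$ times the part of $\Psi_{\alpha^-}$ of degree less than
$|\alpha^-|/2$, where $\alpha^-=\alpha_2\cdots\alpha_k$.  In these two cases we
have, respectively,
\begin{align*}
\K(M_\alpha)&=-z^{\alpha_1}=\be^{\alpha_1-1}\cdot g_1,\\
\K(M_\alpha)&=-z^{\alpha_1}\,\K(M_{\alpha^-})_{<0}
             =\be^{\alpha_1-1}\bb\cdot\K(M_{\alpha^-}).
\end{align*}
By \eqref{iota}, $\K(F)=\iota(F)\cdot g_1$ for every quasisymmetric function
$F$ without constant term.  Proposition \ref{eval} and Theorem \ref{words}
therefore also prove Proposition 3.1, Corollary 3.2 and Theorem 3.3 of
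\cite{BB}.
\end{remark}

\section{Ballot polynomials and the Billera-Brenti formula}\label{sect4}

We can now prove \cite[Theorem 4.1]{BB}.

\begin{theorem}\label{main}
Let $u,v\in W$, $u<v$, and let $n=l(u,v)-1$.  Then
\[ P_{u,v}(q)=\sum_{i=0}^{\lfloor n/2\rfloor}a_i\,q^i\,B_{n-2i}(-q), \]
where
\[ a_i=\sum_{k\ge0}\ \sum_{j_1,\dots,j_k\ge0}
   [\bc^{n-2i}\bd\bc^{2j_1}\cdots\bd\bc^{2j_k}]_{u,v}\,
   \prod_{s=1}^k(-1)^{j_s}C_{j_s}. \]
\end{theorem}

\begin{proof}
Take the negative powers of $t$ in Proposition \ref{eval} and multiply by
$t^{n+1}$.  By Theorem \ref{exist}, this gives
\[ P_{u,v}(q)=\sum_w[w]_{u,v}\;t^{n+1}\,(w\cdot g_1)_{<0}. \]
By Theorem \ref{words}, only the words
$w=\bc^m\bd\bc^{2j_1}\cdots\bd\bc^{2j_k}$ contribute.  If such a word has
$[w]_{u,v}\ne0$, then both $n-|w|$ and $|w|-m$ are even and nonnegative, so
$m=n-2i$ with $0\le i\le\lfloor n/2\rfloor$.  Since $\deg B_m\le m/2$,
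Theorem \ref{words} then gives
\[ t^{n+1}\,(w\cdot g_1)_{<0}
   =q^i\,B_{n-2i}(-q)\prod_{s=1}^k(-1)^{j_s}C_{j_s}.\qedhere \]
\end{proof}

\begin{remark}
In \cite{BB} the term $[\bc^{n-2i}]_{u,v}$, which is our term with $k=0$, is
listed separately.  The other terms are indexed by the ``even'' words
$\bd w=\bd\bc^{2j_1}\cdots\bd\bc^{2j_k}$ and carry the factor
$(-1)^{|w|/2+|w|_{\bd}}C_{\bd w}$, where $C_{\bd w}=C_{j_1}\cdots C_{j_k}$ and
$|w|_{\bd}=k-1$.  The two statements agree, because
$|w|/2=j_1+\dots+j_k+k-1$.
\end{remark}

\begin{example}
The interval $[1234,4231]$ of $S_4$ has complete $\cd$-index
\[ \bc^4+\bd\bc^2+2\bc\bd\bc+2\bc^2\bd+2\bd^2+2\bc^2+1 \]
\cite[Example 2.4]{BB}.  Applying it to $g_1$, term by term, we find
\[ (g_5-3g_3+2g_1)-g_1+0+2(g_3-g_1)+2g_1+2(g_3-g_1)+g_1=g_5+g_3 . \]
Hence $P_{1234,4231}=t^5(t^{-5}+t^{-3})=1+q$.
\end{example}

\begin{remark}
The Coxeter group enters the proof only through the properties listed in
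\S\ref{KLsub}.  These also hold for an Eulerian poset with rank function $l$,
if we take $\Rt_{u,v}(x)=x^{l(u,v)}$ and let $P_{u,v}$ be the toric
$g$-polynomial of the dual of $[u,v]$ (see \cite[\S\S6--7]{StaLH}).  In that
case Theorem \ref{exist} is the existence of the ordinary $\cd$-index
\cite{BK}, and Theorem \ref{main} is the formula of Bayer and Ehrenborg for the
$g$-polynomial \cite[Theorem 4.2]{BE}.  The agreement of the two formulas in
top degree was observed in \cite[Remark 4.4]{BB}.
\end{remark}

\end{document}
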